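\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entrywise functions of invariant matrices]{An elementary proof of Gaussian equivalence for entrywise functions of orthogonally invariant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Speicher and Wendel on the free cumulants of the matrix obtained by applying a polynomial to the entries of a symmetric orthogonally invariant random matrix. An induction based on plane rotations replaces the Weingarten calculus, and a dimension count replaces the case analysis of index structures. The same proof covers functions of several, possibly correlated, matrices. The ReLU function follows by approximation.
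\end{abstract}
\maketitle

\section{Introduction}

Let $X_N$ be real symmetric random matrices with a limiting eigenvalue distribution, and apply a function $f$ to each of the rescaled entries. For many models from statistics and machine learning, the new matrix has asymptotically the spectrum of a linear model with added Gaussian noise; see \cite{EK,CS} for kernel matrices and \cite{PW} for random features. Speicher and Wendel \cite{SW} established this Gaussian equivalence for polynomial $f$ and all orthogonally invariant ensembles with a limit distribution of all orders. We give a simpler proof of their main result \cite[Theorem~4]{SW}, which is Theorem~\ref{thm:main} below.

Two earlier arguments are close to ours. Both work with the classical cumulants of the matrix entries.
\begin{enumerate}
\item Speicher and Wendel find the order of a cumulant whose indices form several cycles, by adapting the Weingarten calculus of \cite{CMSS} to the orthogonal group. They then follow these orders through the non-linearity, treating separately subcycles, shared edges and disjoint cycles.
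\item Bernard and Hruza \cite{BH,BH2} consider complex matrices and functions of the form $z\,h(|z|^2)$. They take the scaling of the cumulants as an axiom.
\end{enumerate}
From these papers we keep the use of the Leonov--Shiryaev formula and the description of its leading terms on a cycle, namely one long block together with pairs.

The simplification lies in the estimates. We never need to know how a cumulant depends on the number of its cycles. The crude bound $O(N^{1-n})$ for all cumulants of $n$ entries is enough, and it follows from a direct induction (Proposition~\ref{prop:X}). After that we record a single number for each index structure, the dimension of the span of its edges. Subadditivity of dimension controls both the expansion of the moments (Proposition~\ref{prop:moments}) and the non-linearity (Proposition~\ref{prop:Y}). Apart from textbook properties of cumulants and graphs, the proof uses only the two facts stated in the appendix.

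Our induction is a version for cumulants of the orthogonality, or Schwinger--Dyson, relations of \cite{We,CM}. That cyclic cumulants of invariant matrices converge to free cumulants is known \cite{CC,CMSS}, and we obtain it again on the way. Grouping indices by their coincidences is the usual method for permutation invariant matrices, and the terms which survive are the cactus graphs of traffic probability \cite{Ma,GJKP}. Bounds on cumulants which are stable under taking powers also appear in F\'eray's weighted dependency graphs \cite{Fe}.

\section{Cumulants of entries and free cumulants}\label{sec:X}

Let $X_N=(x_{ij})_{i,j=1}^N$ be real, symmetric and \emph{orthogonally invariant}: $OX_NO^T$ has the same law as $X_N$ for every orthogonal matrix $O$. We write $c_n$, or just $c$, for classical cumulants, and $\tr=\frac1N\Tr$. As in \cite{SW}, we assume a \emph{limit distribution of all orders}, which means that $N^{n-2}c_n(\Tr X_N^{m_1},\dots,\Tr X_N^{m_n})$ converges for all $n,m_1,\dots,m_n\ge1$. We use only the weaker consequence that
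\begin{equation}\label{eq:hyp}
N^{n-1}c_n(\tr X_N^{m_1},\dots,\tr X_N^{m_n})\quad\text{converges as }N\to\infty.
\end{equation}
The entries have all moments, since $x_{ij}^2\le\Tr X_N^2$. Limit distributions are understood in the sense of the moments $\EE[\tr X_N^n]$.

A \emph{graph} is a non-empty list $H=(e_1,\dots,e_k)$ of index pairs, its edges. Loops and repetitions are allowed. We put $|H|=k$ and $c(x_H)=c_k(x_{e_1},\dots,x_{e_k})$, and similarly for other matrices. We call $H$ \emph{even} if every index occurs in it an even number of times. We call it a \emph{simple cycle} if, after reordering, it is $((j_1,j_2),\dots,(j_k,j_1))$ with distinct $j_1,\dots,j_k$; here $k=1,2$ are allowed. The standard basis of $\RR^N$ is $\eps_1,\dots,\eps_N$.

\begin{proposition}\label{prop:X}
For every graph $H$:
\begin{enumerate}
\item $c(x_H)=0$ unless $H$ is even;
\item $N^{|H|-1}c(x_H)$ converges as $N\to\infty$.
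\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements for the larger class of cumulants $c_n(a_1,\dots,a_n)$ in which each argument is an entry $W_{ij}$ or a trace $\tr W$ of some positive power $W$ of $X_N$. Conjugation by the reflection $\eps_k\mapsto-\eps_k$ shows that such a cumulant vanishes if the index $k$ occurs an odd number of times. This gives (1).

We show that $N^{n-1}c_n(a_1,\dots,a_n)$ converges by induction on the number $m$ of entries among the arguments, for all $n$ at once. The case $m=0$ is \eqref{eq:hyp}. For $m\ge1$, fix the powers and the traces, and put
\[
T(i)=N^{n-1}c_n\bigl(W^{(1)}_{i_1i_2},\dots,W^{(m)}_{i_{2m-1}i_{2m}},\text{traces}\bigr),\qquad M_N=\max_i|T(i)|.
\]
The $T(i)$ are the values on basis vectors of an orthogonally invariant $2m$-linear form on $\RR^N$. In particular $T(i)$ depends only on which indices coincide, so we may assume that $i_1,\dots,i_{2m}\le2m$.

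Let $P=\{p\ge2:i_p=i_1\}$. For $p\in P$, let $i^{p,k}$ be the tuple $i$ with the indices in positions $1$ and $p$ replaced by $k$. For $k>2m$, apply to all arguments $(\eps_k,\eps_{i_2},\dots,\eps_{i_{2m}})$ of the form the plane rotation
\[
\eps_k\mapsto\eps_k\cos t+\eps_{i_1}\sin t,\qquad \eps_{i_1}\mapsto\eps_{i_1}\cos t-\eps_k\sin t.
\]
The value does not change, and differentiation at $t=0$ gives $T(i)=\sum_{p\in P}T(i^{p,k})$. We sum this over $k>2m$, divide by $N$, and restore the $2m$ missing values of $k$:
\begin{equation}\label{eq:rec}
\Bigl(1-\frac{2m}N\Bigr)T(i)=\sum_{p\in P}S_p+O\Bigl(\frac{M_N}N\Bigr),\qquad S_p=\frac1N\sum_{k=1}^NT(i^{p,k}).
\end{equation}

Each $S_p$ converges. If $p=2$, the average turns $W^{(1)}_{kk}$ into $\tr W^{(1)}$, and the induction hypothesis applies. If $p>2$, transpose where necessary to write the two entries involved as $A_{ak}$ and $B_{kb}$, and let $R$ be the list of the other $n-2$ arguments. The product rule \eqref{eq:prod}, summed over $k$, gives
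\[
S_p=N^{n-2}c\bigl((AB)_{ab},R\bigr)-\sum_{k=1}^N\ \sum_{R=R'\sqcup R''}N^{|R'|}c(A_{ak},R')\cdot N^{|R''|}c(B_{kb},R'').
\]
For $k>2m$ the index $k$ occurs only once in $c(A_{ak},R')$, so these terms vanish. A fixed number of terms remain. All their cumulants have fewer than $m$ entries and carry the right power of $N$, so they converge.

Taking the maximum over $i$ in \eqref{eq:rec} now gives $M_N\le C+CM_N/N$ for large $N$. Thus $M_N$ is bounded, the error in \eqref{eq:rec} tends to zero, and $T(i)$ converges.
\end{proof}

To an edge $e=(i,j)$ we attach the vector $u_e=\eps_i-\eps_j$, and we define the \emph{rank}
\[
r(H)=\dim\operatorname{span}\{u_e:e\in H\}.
\]
A connected graph on $v$ vertices has rank $v-1$. We always have $r(H)\le|H|$, with equality exactly for forests (loops and repeated edges count as cycles). Since a forest has a leaf, it is not even. Hence
\begin{equation}\label{eq:even}
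r(H)\le|H|-1\qquad\text{if $H$ is even.}
\end{equation}

For a random matrix $A_N=(a_{ij})$ whose entries have all moments, the moment-cumulant formula reads
\begin{equation}\label{eq:exp}
\EE[\tr A_N^n]=\frac1N\sum_{i_1,\dots,i_n=1}^N\ \sum_{\pi\in\cP(n)}\ \prod_{V\in\pi}c(a_{H_V}),
\end{equation}
where $e_t=(i_t,i_{t+1})$, $i_{n+1}=i_1$, and $H_V=(e_t)_{t\in V}$.

\begin{proposition}\label{prop:moments}
Let the law of $A_N$ be invariant under conjugation by permutation matrices. Suppose that for every graph $H$
\begin{equation}\label{eq:rank}
c(a_H)=O(N^{-r(H)}),\qquad\text{and}\qquad c(a_H)=o(N^{-r(H)})\ \text{ if }|H|\ge r(H)+2.
\end{equation}
Suppose also that all limits $\alpha_n=\lim_N N^{n-1}c_n(a_{12},a_{23},\dots,a_{n1})$ exist. Then the terms of \eqref{eq:exp} in which some $H_V$ is not a simple cycle have total absolute value $o(1)$, and
\[
\lim_{N\to\infty}\EE[\tr A_N^n]=\sum_{\pi\in NC(n)}\ \prod_{V\in\pi}\alpha_{|V|}.
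\]
That is, $A_N$ has a limit distribution, with free cumulants $\alpha_n$.
\end{proposition}

\begin{proof}
Group the terms of \eqref{eq:exp} by $\pi$ and by the pattern of coincidences among the $i_t$. A group with $v$ distinct indices has $(1+o(1))N^v$ equal terms, so it contributes $O(N^{v-1-\sum_Vr(H_V)})$. As the walk $e_1,\dots,e_n$ is connected,
\begin{equation}\label{eq:sub}
v-1=r(e_1,\dots,e_n)\le\sum_{V\in\pi}r(H_V).
\end{equation}
Call the group \emph{leading} if equality holds in \eqref{eq:sub} and $|V|\le r(H_V)+1$ for all $V$. By \eqref{eq:rank}, all other groups are $o(1)$.

In a leading group the spans of the $H_V$ form a direct sum. From $\sum_{t=1}^nu_{e_t}=0$ we therefore get $\sum_{t\in V}u_{e_t}=0$ for each $V$. So every vertex of $H_V$ has as many incoming as outgoing edges, and $H_V$ splits into simple cycles. These give independent linear relations among the $u_{e_t}$, $t\in V$. There is at most $|V|-r(H_V)\le1$ such relation, so $H_V$ is one simple cycle. It follows that $r(H_V)=|V|-1$, that $v=n+1-\#\pi$, and that the group contributes $\prod_V\alpha_{|V|}$ in the limit.

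It remains to count the leading groups. Let $\gamma=(1,2,\dots,n)$, and let the permutation $\sigma$ send $t$ to the label of the edge which follows $e_t$ in its cycle $H_V$. Then $i_{\sigma(t)}=i_{\gamma(t)}$, so $i$ is constant on the cycles of $\gamma\sigma^{-1}$, and
\[
n+1-\#\sigma=v\le\#(\gamma\sigma^{-1}).
\]
By \eqref{eq:biane} this is an equality, $\pi$ is non-crossing, and $\sigma$ runs through each block in increasing order. So $\pi$ determines the pattern, whose classes are the cycles of $\gamma\sigma^{-1}$. Conversely, for $\pi\in NC(n)$ with this pattern, each $H_V$ is a closed walk, so $r(H_V)\le|V|-1$. Since $v-1=\sum_V(|V|-1)$, \eqref{eq:sub} forces equality throughout, and the group is leading.
\end{proof}

Proposition~\ref{prop:X} and \eqref{eq:even} show that $X_N$ satisfies these hypotheses. Hence the free cumulants of its limit distribution are
\begin{equation}\label{eq:kappa}
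\kk_n=\lim_{N\to\infty}N^{n-1}c_n(x_{12},x_{23},\dots,x_{n1}).
\end{equation}

\section{Applying a polynomial to the entries}\label{sec:Y}

Let $f$ be a real polynomial and put $\xi_{ij}=\sqrt N\,x_{ij}$. Define $Y_N=(y_{ij})$ by
\begin{equation}\label{eq:Y}
y_{ij}=\frac{f(\xi_{ij})-\EE[f(\xi_{ij})]}{\sqrt N}\quad(i\ne j),\qquad y_{ii}=0.
\end{equation}
In \cite{SW} the mean $\EE[f(\xi_{ij})]$ is assumed to vanish, so \eqref{eq:Y} includes their model. The law of $Y_N$ is invariant under conjugation by permutation matrices.

\begin{proposition}\label{prop:Y}
The matrix $Y_N$ satisfies \eqref{eq:rank}.
\end{proposition}

\begin{proof}
If $H$ has a loop or only one edge, then $c(y_H)=0$. So let $H=(e_1,\dots,e_k)$ have no loops, with $k\ge2$, and put $r=r(H)$. Constants do not affect cumulants of order $k\geq2$. By multilinearity it thus suffices to consider, for $m_1,\dots,m_k\ge1$,
\begin{equation}\label{eq:LSY}
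N^{-k/2}c_k(\xi_{e_1}^{m_1},\dots,\xi_{e_k}^{m_k})=N^{-k/2}\sum_{\rho\vee\tau=1}\ \prod_{B\in\rho}c(\xi_B).
\end{equation}
This is the Leonov--Shiryaev formula \eqref{eq:LS}. Here $\rho$ partitions a list with $m_t$ copies of each $e_t$, the partition $\tau$ groups together the copies of each $e_t$, and each block $B$ is regarded as a graph. By Proposition~\ref{prop:X} we may assume that all blocks are even, and $c(\xi_B)=O(N^{1-|B|/2})$. The term of $\rho$ in \eqref{eq:LSY} is therefore
\begin{equation}\label{eq:D}
O(N^{-(k+D)/2}),\qquad D=\sum_{B\in\rho}(|B|-2).
\end{equation}

Since $\rho\vee\tau=1$, we can order the blocks so that each block $B$ after the first shares an edge $e$ with an earlier one. As $u_e\ne0$, adding $B$ raises the rank by at most $r(B)-1$. Hence
\[
r-1\le\sum_{B\in\rho}(r(B)-1).
\]
By \eqref{eq:even}, $r(B)-1\le|B|-2$. Call $B$ \emph{doubled} if it has an even number of copies of each $e_t$. In that case $r(B)\le|B|/2$, that is, $2(r(B)-1)\le|B|-2$. We obtain
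\begin{equation}\label{eq:two}
D\ge r-1,\qquad\text{and}\qquad D\ge2(r-1)\ \text{ if all blocks are doubled.}
\end{equation}

If $k\ge r+1$, the first bound gives $k+D\ge2r$, strictly if $k\ge r+2$. If $k=r$, then $H$ is a forest. The edges with an odd number of copies in a block would form an even subgraph of $H$, so there are none, and all blocks are doubled. Then $D\ge2(r-1)\ge r$, and again $k+D\ge2r$. In view of \eqref{eq:D}, this proves \eqref{eq:rank}.
\end{proof}

\begin{theorem}[Speicher and Wendel]\label{thm:main}
Let $X_N$ be symmetric and orthogonally invariant, with a limit distribution of all orders and free cumulants $\kk_n$. Let $f$ be a polynomial and define $Y_N$ by \eqref{eq:Y}.
\begin{enumerate}
\item In the expansion \eqref{eq:exp} of $\EE[\tr Y_N^n]$, the terms containing a cumulant whose graph is not a simple cycle have total absolute value $o(1)$. For distinct $i_1,\dots,i_n$ the cumulant $c_n(y_{i_1i_2},\dots,y_{i_ni_1})$ does not depend on the indices, and the limit
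\[
\kk_n^f=\lim_{N\to\infty}N^{n-1}c_n(y_{i_1i_2},\dots,y_{i_ni_1})
\]
exists. The matrix $Y_N$ has a limit distribution, with free cumulants $\kk_n^f$.
\item If $g$ is a centered Gaussian variable of variance $\kk_2$, then
\[
\kk_1^f=0,\qquad \kk_2^f=\Var f(g),\qquad \kk_n^f=\kk_n\,\EE[f'(g)]^n\quad(n\ge3).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By permutation invariance and Propositions~\ref{prop:moments} and~\ref{prop:Y}, we only have to compute the limits $\kk_n^f$. Clearly $\kk_1^f=0$.

The first cumulant of $\xi_{12}$ is zero, the second tends to $\kk_2$, and the $m$-th is $O(N^{1-m/2})$. So $\xi_{12}$ converges to $g$ in moments, and
\[
Nc_2(y_{12},y_{21})=\Var f(\xi_{12})\to\Var f(g).
\]

Let $n\ge3$ and let $H$ be a simple cycle of length $n$, so that $k=n$ and $r=n-1$. By \eqref{eq:D} and \eqref{eq:two}, after multiplication by $N^{n-1}$ only the terms of \eqref{eq:LSY} with $D=n-2$ can survive. Since $n-2<2(n-2)$, such a term has a block $B_0$ which is not doubled. The edges with an odd number of copies in $B_0$ form an even subgraph of the cycle, which must be the whole cycle. Now $D=n-2$ forces $B_0$ to consist of exactly one copy of each edge, and all other blocks to be pairs. Being even, each pair consists of two copies of one edge. Conversely, every such partition satisfies $\rho\vee\tau=1$.

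By \eqref{eq:kappa}, $N^{n-1}N^{-n/2}c(\xi_{B_0})\to\kk_n$, and each pair contributes $\kk_2$ in the limit. There are $m_t$ choices for the copy of $e_t$ in $B_0$, and the pairings of the other $m_t-1$ copies have total weight $\EE[g^{m_t-1}]$. Hence $N^{n-1}$ times \eqref{eq:LSY} tends to
\[
\kk_n\prod_{t=1}^n\EE[m_tg^{m_t-1}].
\]
By multilinearity, $\kk_n^f=\kk_n\EE[f'(g)]^n$.
\end{proof}

This completes the proof of the main theorem. The following example shows that the forests in Proposition~\ref{prop:Y} cannot be omitted.

\begin{example}
Let $X_N=GG^T/N$, where $G$ is an $N\times N$ matrix of independent standard Gaussians with rows $G_i$, and let $f(x)=x^2-1$. Given $G_2$, the variables $\xi_{12}$ and $\xi_{23}$ are independent centered Gaussians of variance $\|G_2\|^2/N$. Hence
\[
c_2(y_{12},y_{23})=N^{-1}\Var(\|G_2\|^2/N)=2N^{-2}.
\]
So the cumulants of $Y_N$ need not vanish on graphs without cycles (compare \cite[Proposition~3]{SW}), and this path attains the bound $N^{-r(H)}$.
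\end{example}

\section{The Gaussian equivalent}

Let $Z_N$ be a GOE matrix with off-diagonal variance $1/N$, independent of $X_N$. Put
\[
\theta_1=\EE[f'(g)],\qquad\theta_2=\sqrt{\Var f(g)-\kk_2\theta_1^2}.
\]
Gaussian integration by parts gives $\EE[gf(g)]=\kk_2\theta_1$, so the quantity under the root is $\Var(f(g)-\theta_1g)\ge0$.

\begin{corollary}\label{cor:ge}
The matrix $Y_N$ has the same limit distribution as
\[
\hat Y_N=\theta_1(X_N-\kk_1I)+\theta_2Z_N.
\]
\end{corollary}

\begin{proof}
Cumulants of entries add for independent matrices, and those of $Z_N$ vanish except in order two. So $\hat Y_N$ satisfies the conclusions of Proposition~\ref{prop:X}, and Proposition~\ref{prop:moments} applies. The resulting free cumulants are $0$ for $n=1$, $\theta_1^2\kk_2+\theta_2^2$ for $n=2$, and $\theta_1^n\kk_n$ for $n\ge3$. These are the $\kk_n^f$.
\end{proof}

This is \cite[Corollary~11]{SW}, except for the shift by $\kk_1$. The shift is needed when $\theta_1\kk_1\ne0$, because $\Tr Y_N=0$.

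\section{Example: the ReLU function}

The ReLU function is treated numerically in \cite{SW}. It can be reached by the usual $L^2$ approximation, as in \cite{CS}. Assume that $\kk_2>0$ and that the limit distribution of $X_N$ has compact support. Let $f$ be continuous and of polynomial growth, and write $Y_N^f$ for the matrix \eqref{eq:Y}. Put $\theta_1=\EE[gf(g)]/\kk_2$ and define $\theta_2$ as before. Let $\nu_f$ be the limit distribution of $\hat Y_N$. It is the law of $\theta_1(x-\kk_1)+\theta_2s$ for freely independent bounded $x$ and $s$, where $x$ is the limit of $X_N$ and $s$ is standard semicircular.

Then the averaged eigenvalue distribution of $Y_N^f$ converges weakly to $\nu_f$. For polynomials this follows from Corollary~\ref{cor:ge}, since $\nu_f$ has compact support. In general, for any polynomial $q$,
\[
\EE[\tr(Y_N^f-Y_N^q)^2]\le\Var\bigl((f-q)(\xi_{12})\bigr)\to\Var\bigl((f-q)(g)\bigr),
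\]
because $\xi_{12}\to g$ in law with bounded moments. By the Hoffman--Wielandt inequality, the left side bounds the squared $2$-Wasserstein distance between the two averaged eigenvalue distributions. Now let $q(g)\to f(g)$ in $L^2$. The parameters $\theta_1,\theta_2$ of $q$ tend to those of $f$, so $\nu_q\to\nu_f$, and the claim follows.

For $f(x)=\max(0,x)$ we get $\theta_1=\frac12$ and $\theta_2=\frac12\sqrt{\kk_2(1-2/\pi)}$, the values used in \cite{SW}.

\section{Extension to several matrices}

Let $X_N^{(1)},\dots,X_N^{(l)}$ be real symmetric random matrices. Assume one of the following:
\begin{enumerate}
\item they are independent, and each is as in Section~\ref{sec:X};
\item their joint law is orthogonally invariant, and \eqref{eq:hyp} holds with arbitrary words in the $X_N^{(s)}$ in place of the powers.
\end{enumerate}
Then Proposition~\ref{prop:X} holds for joint cumulants of entries of all the matrices. In the first case this is because mixed cumulants vanish. In the second case the proof applies with words in place of powers, since words too are closed under products and transposition. In particular, the limits
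\[
\kk_n^{(s_1,\dots,s_n)}=\lim_{N\to\infty}N^{n-1}c_n\bigl(x^{(s_1)}_{12},x^{(s_2)}_{23},\dots,x^{(s_n)}_{n1}\bigr)
\]
exist. They are the mixed free cumulants, by the proof of Proposition~\ref{prop:moments} applied to a word, in which each surviving block is traversed in increasing order.

Let $f$ be a polynomial in $l$ variables, and define $Y_N$ by \eqref{eq:Y} with $\xi_{ij}=\sqrt N(x_{ij}^{(1)},\dots,x_{ij}^{(l)})$. Let $g=(g_1,\dots,g_l)$ be a centered Gaussian vector with covariances $\kk_2^{(s,s')}$, and put $\theta_s=\EE[\partial_sf(g)]$. The next statement covers \cite[Theorems~12 and~14]{SW}.

\begin{theorem}
Part (1) of Theorem~\ref{thm:main} holds for $Y_N$, with $\kk_1^f=0$, $\kk_2^f=\Var f(g)$ and
\[
\kk_n^f=\sum_{s_1,\dots,s_n=1}^l\kk_n^{(s_1,\dots,s_n)}\,\theta_{s_1}\cdots\theta_{s_n}\qquad(n\ge3).
\]
Moreover, $Y_N$ has the same limit distribution as
\[
\sum_{s=1}^l\theta_s\bigl(X_N^{(s)}-\kk_1^{(s)}I\bigr)+\theta Z_N,\qquad\theta^2=\Var\Bigl(f(g)-\sum_{s=1}^l\theta_sg_s\Bigr),
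\]
where $Z_N$ is a GOE matrix independent of all the $X_N^{(s)}$.
\end{theorem}

\begin{proof}
Each copy of an edge in \eqref{eq:LSY} now carries a label $s$. The estimates of Section~\ref{sec:Y} depend only on the underlying graphs, so they are unchanged, and the same partitions survive. As before, $\xi_{12}\to g$ in moments, which gives $\kk_2^f$. For $n\ge3$, selecting a factor with label $s_t$ from the $t$-th monomial for the block $B_0$ amounts to applying $\partial_{s_t}$. By Wick's formula, pairing the remaining factors gives the expectation at $g$. This yields $\kk_n^f$.

Finally, Gaussian integration by parts shows that $f(g)-\sum_s\theta_sg_s$ is uncorrelated with every $g_s$. Hence $\Var f(g)=\theta^2+\sum_{s,s'}\kk_2^{(s,s')}\theta_s\theta_{s'}$, and the proof of Corollary~\ref{cor:ge} applies.
\end{proof}

\section{Concluding remark}

Rotations and the assumption on the traces enter only in Proposition~\ref{prop:X}. Theorem~\ref{thm:main} therefore holds for every symmetric ensemble which is invariant under conjugation by permutation matrices and satisfies the two conclusions of that proposition.

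\appendix

\section{Notation and two standard facts}

We write $\cP(n)$ for the partitions of $\{1,\dots,n\}$ and $NC(n)$ for the non-crossing ones. The join of partitions is $\vee$, the partition with one block is $1$, and $\#$ counts the blocks of a partition or the cycles of a permutation. Classical cumulants are the symmetric multilinear functionals determined by $\EE[a_1\cdots a_n]=\sum_{\pi\in\cP(n)}\prod_{V\in\pi}c((a_t)_{t\in V})$. Free cumulants are determined by the same formula with $NC(n)$ in place of $\cP(n)$; see \cite{NS}.

\subsection{Cumulants of products}
Let $a_1,\dots,a_m$ have all moments, and let $\tau=\{V_1,\dots,V_k\}\in\cP(m)$. The formula of Leonov and Shiryaev \cite{LS} states that
\begin{equation}\label{eq:LS}
c_k\Bigl(\prod_{t\in V_1}a_t,\dots,\prod_{t\in V_k}a_t\Bigr)=\sum_{\substack{\rho\in\cP(m)\\ \rho\vee\tau=1}}\ \prod_{B\in\rho}c\bigl((a_t)_{t\in B}\bigr).
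\end{equation}
For one product of two factors and a list $R$ of further arguments, it reads
\begin{equation}\label{eq:prod}
c(ab,R)=c(a,b,R)+\sum_{R=R'\sqcup R''}c(a,R')\,c(b,R''),
\end{equation}
where $R'$ and $R''$ may be empty.

\subsection{Non-crossing permutations}
Let $\gamma=(1,2,\dots,n)$. Every permutation $\sigma$ of $\{1,\dots,n\}$ satisfies
\begin{equation}\label{eq:biane}
\#\sigma+\#(\gamma\sigma^{-1})\le n+1.
\end{equation}
Equality holds if and only if the cycles of $\sigma$ are the blocks of a non-crossing partition, each traversed in increasing cyclic order. See \cite{Bi} or \cite[Lecture~23]{NS}.

\end{document}
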